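\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XA}{\mathfrak{X}}
\newcommand{\DX}{\mathcal{D}\mathfrak{X}}
\newcommand{\DXi}{\mathcal{D}\mathfrak{X}_{\mathrm{iso}}}
\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\tn}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\evl}{\mathrm{ev}}
\newcommand{\cvl}{\mathrm{coev}}
\newcommand{\evr}{\underline{\mathrm{ev}}}
\newcommand{\cvr}{\underline{\mathrm{coev}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\source}{\mathsf{s}}
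\newcommand{\target}{\mathsf{t}}
\newcommand{\an}{\mathrm{an}}

\begin{document}
\title{Isotropy Quotients and the Fundamental Groupoid\\ of an Arbitrary Differential Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghobadi showed that, for a particular calculus on a finite digraph, the isotropy quotient of the Hopf algebroid of flat connections is a groupoid algebra. We extend this Riemann--Hilbert correspondence to every surjective pivotal calculus over every algebra. We attach a fundamental groupoid to the calculus and prove that its representations on flat modules are exactly those of the isotropy quotient. Under a uniformity condition, which is automatic for maximal prolongations and for all calculi on finite digraphs, the isotropy quotient is the groupoid algebra. An example shows that this condition cannot be dropped. We deduce a topological Riemann--Hilbert correspondence for digraphs whose vertices and edges form complex varieties.
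\end{abstract}
\begin{footnotesize}2020 \textit{Mathematics Subject Classification}: Primary 16T99, 58B32; Secondary 20L05, 05C20, 14F10
\end{footnotesize}

\section{Introduction}
Parallel transport identifies flat vector bundles on a manifold with representations of its fundamental groupoid. When the manifold is replaced by an algebra $A$ with a differential calculus $\Omega$, flat bimodule connections still make sense \cite{BM}, and Ghobadi \cite{G1} constructed a Hopf algebroid $\DX$ which represents them. In \cite{G2} he proposed to extract homotopical information from its \emph{isotropy quotient} $\DXi$, in which the source and target maps are identified. For a de Rham calculus this quotient is the algebra of differential operators. The main result of \cite{G2}, Corollary 5.8, treats a finite digraph $D$ with a particular space of 2-forms $\Omega^2_{\mathrm{top}}$. It states that $\DXi$ is the algebra of the groupoid $\Pi_D$ generated by the edges of $D$, with a relation for each triangle and each square. In this work we remove the restrictions on the algebra, on the 1-forms and on the 2-forms.

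The idea is that every surjective calculus comes from a digraph, once vertices and edges may take values in commutative algebras. We first show that $\DXi$ only depends on a canonical commutative quotient $B$ of $A$. The calculus then determines a commutative algebra $P$ of functions on edges, and a subalgebra $S\subseteq P\tn_B P$ of functions on paths of length two. The subalgebra $S$ is the key ingredient. It consists of the multipliers of a bimodule built from $\ker(\wedge)$, and it records which paths are to be homotopic. For each commutative algebra $C$ we obtain a groupoid $\Pi_\Omega(C)$ with the following presentation:
\begin{itemize}\itemsep0em
\item Its objects are the algebra maps $B\to C$, and its generators are the algebra maps $S\to C$.
\item Each path of length two, that is each algebra map $P\tn_B P\to C$, imposes the relation that the product of its two edges is its restriction to $S$.
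\end{itemize}
We call $\Pi_\Omega$ the \emph{fundamental groupoid} of the calculus. Our main result, Theorem \ref{TMain}, says that for every surjective pivotal calculus over every algebra, commutative or not:
\begin{itemize}\itemsep0em
\item $\DXi$ is a cocommutative Hopf algebroid over $B$, independent of the pivotal structure.
\item On flat $B$-modules, and so on vector bundles, an action of $\DXi$ is the same as a representation of $\Pi_\Omega$.
\item If the calculus is \emph{uniform}, then $\DXi\cong\K\Pi_\Omega$ as Hopf algebroids.
\end{itemize}
Uniformity means that the formation of $S$ commutes with tensor products. It holds for maximal prolongations, for de Rham calculi and for every choice of $\Omega^2$ on a finite digraph. Example \ref{ExSharp} gives a non-uniform calculus for which $\DXi$ is not the algebra of any groupoid.

For finite digraphs we obtain a presentation of the groupoid for every $\Omega^2$, Corollary \ref{CDigraph}. The choice $\Omega^2_{\mathrm{top}}$ recovers Ghobadi's theorem. The maximal prolongation gives the fundamental groupoid of Grigor'yan, Jimenez and Muranov \cite{GJM}, which can differ from $\Pi_D$ when $D$ has a pair of opposite edges. Finally, we let the vertices form a smooth affine complex variety $X$ and the edges an arbitrary closed subvariety $Y\subseteq X\times X$. In Theorem \ref{TTop} we identify flat connections with regular singularities with local systems on an explicit topological space. The extreme cases are Deligne's correspondence \cite{De}, which we use in the proof, and the correspondence for finite digraphs.

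Several of our ingredients have earlier sources. The description of connections by parallel transport is due to Grothendieck, see \cite[Chapter 2]{BO}; for versions using corings and reflexive relations see \cite{Br} and \cite{Ko}. Andr\'e \cite[II.4]{An} studied non-symmetric calculi on commutative rings. He proved that every connection is then a bimodule connection and that the flip is a symmetry, which is the substance of Lemma \ref{LTransport} and the reason for cocommutativity. Generating the groupoid of a digraph by pairs of vertices at distance at most two is the approach of \cite{DIMZ}. Curvature and holonomy on finite semisimplicial sets are compared in \cite{VZ}.

\textbf{Organisation.} Section \ref{SPrelim} recalls what we need from \cite{G1,G2} and defines groupoid algebras over a commutative base. Section \ref{SBase} reduces the problem to a commutative algebra, and Section \ref{SSym} describes the modules of $\DXi$. We prove the main theorem in Section \ref{SFund} and apply it to digraphs in Section \ref{SGraph}.

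\section{Preliminaries}\label{SPrelim}
\textbf{Notation.} We work over an arbitrary field $\K$, and $\tn$ is taken over the base algebra of the calculus in question. We write fgp for finitely generated projective. A bimodule is \emph{symmetric} if its two actions agree, and modules over a commutative algebra are regarded as symmetric bimodules. Numbered references to \cite{G2}, and our comments on it, concern the arXiv version of August 2021, where the term is ``isotopy quotient''.

\subsection{Bimodule connections and the Hopf algebroid $\DX$}
A \emph{calculus} $\Omega=(A,\Omega^1,\Omega^2,d,\wedge)$ is the part of degree at most two of a DGA generated by $A$ and $dA$. Thus all our calculi are surjective: $\Omega^1=A\,dA$ and $\wedge$ is onto. It is the \emph{maximal prolongation} of $\Omega^1$ if the bimodule $\ker(\wedge)$ is generated by the elements $\sum da\tn db$ with $\sum a\,db=0$. We call $\Omega$ \emph{finite} if $\Omega^1$ and $\Omega^2$ are fgp on both sides. A \emph{pivotal structure} on a finite calculus consists of bimodules $\XA^n$, $n=1,2$, with two dualities
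$$\evl:\XA^n\tn\Omega^n\to A,\quad \cvl:A\to\Omega^n\tn\XA^n,\qquad \evr:\Omega^n\tn\XA^n\to A,\quad \cvr:A\to\XA^n\tn\Omega^n,$$
such that the two transposes of $\wedge$ are the same map $\iota:\XA^2\to\XA^1\tn\XA^1$.

A \emph{bimodule connection} is a bimodule $M$ with a linear map $\nabla:M\to\Omega^1\tn M$ and a bimodule map $\sigma=\sigma_1:M\tn\Omega^1\to\Omega^1\tn M$ such that
$$\nabla(am)=da\tn m+a\nabla m,\qquad \nabla(ma)=(\nabla m)a+\sigma(m\tn da).$$
Tensor products carry the connection $\nabla\tn\id+(\sigma\tn\id)(\id\tn\nabla)$. A connection is \emph{flat} if $(d\tn\id-\id\wedge\nabla)\nabla=0$, and \emph{invertible} if $\sigma$ is bijective. An invertible connection is \emph{extendible} if $(\id\tn\sigma)(\sigma\tn\id)$ descends to a bijection $\sigma_2:M\tn\Omega^2\to\Omega^2\tn M$. Given a pivotal structure, it is moreover \emph{adaptable} if the maps
\begin{align*}
\sigma_n^\sharp&=(\evl\tn\id)(\id\tn\sigma_n\tn\id)(\id\tn\cvl):\XA^n\tn M\to M\tn\XA^n,\\
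\sigma_n^\flat&=(\id\tn\evr)(\id\tn\sigma_n^{-1}\tn\id)(\cvr\tn\id):M\tn\XA^n\to\XA^n\tn M
\end{align*}
are mutually inverse for $n=1,2$.

\begin{thm}[{\cite{G1}, see \cite[Section 2.1]{G2}}]\label{TGh}
For a pivotal calculus there is a Hopf algebroid $\DX$ over $A$ whose monoidal category of left modules is isomorphic, over $A$-bimodules, to that of flat, invertible, extendible and adaptable bimodule connections.
\end{thm}

For any calculus, pivotal or not, $\Fl(\Omega)$ will denote the monoidal category of flat, invertible and extendible connections on \emph{symmetric} bimodules.

\subsection{Hopf ideals and isotropy quotients}\label{SHopf}
Hopf algebroids are left Hopf algebroids as in \cite[Section 2.2]{G2}, with source $\source$, target $\target$ and translation map $h\mapsto h_{(+)}\tn h_{(-)}$. A bialgebroid $H$ over $A$ is determined by its monoidal category of modules together with the forgetful functor to bimodules. Indeed, $H$ is the endomorphism algebra of the underlying vector space functor, $\Delta(h)=h\cdot(1\tn1)$ and $\epsilon(h)=h\cdot 1_A$. Being Hopf is a property of the bialgebroid.

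Let $J\subseteq A$ and $I\subseteq H$ be two-sided ideals, with $H$ a Hopf algebroid. Suppose that $\source(J),\target(J)\subseteq I$, that $\epsilon(I)\subseteq J$, and that $\Delta$ and the translation map send $I$ into the image of $I\tn H+H\tn I$. Then $H/I$ is a Hopf algebroid over $A/J$ \cite[Proposition 3.5]{G2}.

The \emph{isotropy quotient} $\DXi$ is the quotient of $\DX$ by the ideal generated by all $\source(a)-\target(a)$. Its modules are the $\DX$-modules whose underlying bimodule is symmetric.

\subsection{Groupoids over a commutative algebra}
Let $B$ be commutative. A \emph{test algebra} is a commutative $\K$-algebra of cardinality at most $\max(\aleph_0,|\K|,|B|)$; the bound only serves to keep limits small. A \emph{groupoid over $B$} is a functor $C\mapsto\ct{G}(C)$ from test algebras to groupoids whose functor of objects is $C\mapsto\Hom_{\mathrm{alg}}(B,C)$. For an object $x:B\to C$ and a $B$-module $M$ we put $M_x=C\tn_{B,x}M$.

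A \emph{representation} of $\ct{G}$ is a $B$-module $M$ with a $C$-linear bijection $\gamma:M_x\to M_y$ for each arrow $\gamma:x\to y$ of each $\ct{G}(C)$, compatible with composition and with change of $C$. Representations form a monoidal category under $\tn_B$. For a $B$-module $N$, let $\Fun(\ct{G},N)$ be the set of functions $f$, natural in $C$, which assign an element $f(\gamma)\in N_y$ to each arrow $\gamma:x\to y$.

\begin{defi}\label{DAlg}
A \emph{groupoid algebra} $\K\ct{G}$ is a bialgebroid $H$ over $B$ with $\source=\target$, viewed as a left $B$-module, together with a function $\delta\in\Fun(\ct{G},H)$ such that:
\begin{enumerate}[label=(G\arabic*),leftmargin=1.1cm]\itemsep0em
\item the map $\Hom_B(H,N)\to\Fun(\ct{G},N)$, $u\mapsto u\circ\delta$, is bijective for every $B$-module $N$;
\item for all $\gamma:x\to y$, $\beta:y\to z$ and $b\in B$,
$$\delta_{1_x}=1\tn1,\quad \delta_\gamma b=x(b)\delta_\gamma,\quad \delta_\beta\delta_\gamma=\delta_{\beta\gamma},\quad \Delta(\delta_\gamma)=\delta_\gamma\tn\delta_\gamma,\quad\epsilon(\delta_\gamma)=1.$$
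\end{enumerate}
\end{defi}
Here $\delta_\beta(\sum c\tn h)$ means $\sum c\,\delta_\beta h$, which is well defined by the second identity. Condition (G1) says that $H$ is the free $B$-module on the arrows, and (G2) lists the usual formulae for the algebra of a groupoid.

A groupoid algebra is unique up to unique isomorphism. Given two of them, (G1) provides a $B$-linear bijection $u:H\to H'$ with $u\circ\delta=\delta'$, and $u$ preserves $1$, $\Delta$ and $\epsilon$. Fix $\beta:y\to z$. The maps $h\mapsto u(\delta_\beta h)$ and $h\mapsto\delta'_\beta u(h)$ are $B$-linear when $B$ acts on $H'_z$ through $y$. They agree on $\delta$ by (G2), so they are equal by (G1). A second use of (G1) gives $u(h'h)=u(h')u(h)$.

\section{The base of the isotropy quotient}\label{SBase}
In this section $\Omega$ is a finite calculus over an arbitrary algebra $A$. We call a two-sided ideal $I\subseteq A$ \emph{stable} if $I\Omega^1=\Omega^1I$ and $dI\subseteq I\Omega^1$. A form lies in $I\Omega^1$ exactly when its coordinates with respect to a dual basis of the left module $\Omega^1$ lie in $I$, and similarly for $\Omega^1I$. Hence intersections of stable ideals are stable. Let $J$ be the smallest stable ideal containing all commutators, and put
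$$B=A/J,\qquad \Omega^n_B=\Omega^n/J\Omega^n.$$
Then $B$ is commutative, and $B=A$ if $A$ is commutative.

\begin{lemma}\label{LReduce}
$\Omega_B$ is a finite calculus over $B$, and $\Fl(\Omega)=\Fl(\Omega_B)$. A pivotal structure on $\Omega$ induces one on $\Omega_B$, with the same adaptable objects. If $\Omega$ is a maximal prolongation, then so is $\Omega_B$.
\end{lemma}
\begin{proof}
Stability and the surjectivity of $\wedge$ give $J\Omega^2=\Omega^2J\supseteq d(J\Omega^1)$. So $\Omega_B$ is a calculus. It is finite because $\Omega_B^n=B\tn\Omega^n=\Omega^n\tn B$. The kernel of its product is the image of $\ker(\wedge)$, which proves the last statement.

Let $M\in\Fl(\Omega)$ have annihilator $I$. Since $M$ is symmetric, $I$ contains the commutators. Using dual bases, $\omega\tn M=0$ if and only if $\omega\in\Omega^1I$, and $M\tn\omega=0$ if and only if $\omega\in I\Omega^1$. For $a\in I$ we have
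$$a(\Omega^1\tn M)=\sigma(aM\tn\Omega^1)=0,\qquad (M\tn\Omega^1)a=\sigma^{-1}(\Omega^1\tn Ma)=0,$$
and therefore also $da\tn m=\nabla(am)-a\nabla m=0$. Thus $I$ is stable and contains $J$. For a module killed by $J$, tensoring with $\Omega^n$ or with $\Omega^n_B$ gives the same result, so $\Fl(\Omega)=\Fl(\Omega_B)$.

Finally, $\evl(\XA^nJ\tn\Omega^n)=\evl(\XA^n\tn\Omega^nJ)\subseteq J$ gives $\XA^nJ\subseteq J\XA^n$, and $\evr$ gives the opposite inclusion. The functor $E\mapsto E/JE$ is strong monoidal on bimodules with $JE=EJ$. It therefore carries the pivotal structure to one on $\Omega_B$, and it does not change the maps $\sigma_n^\sharp$ and $\sigma_n^\flat$.
\end{proof}

\begin{prop}\label{PBase}
For a pivotal calculus, the kernel of $A\to\DXi$ is $J$, and $\DXi$ is a Hopf algebroid over $B$.
\end{prop}
\begin{proof}
Write $\DXi=\DX/I$. Its left regular module lies in $\Fl(\Omega)$ and so is killed by $J$. Hence $\source(J),\target(J)\subseteq I$. The connection $(B,d)$ is a symmetric $\DX$-module and a quotient of the unit object $A$. Hence $\epsilon(I)=I\cdot1_A\subseteq J$. In particular $\source(a)\in I$ implies $a=\epsilon(\source(a))\in J$.

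The remaining conditions of Section \ref{SHopf} are checked as in \cite[Lemma 3.9]{G2}. For $g=\source(a)-\target(a)$ we have $\Delta(g)=g\tn1+1\tn g$ and $g_{(+)}\tn g_{(-)}=g\tn1-1\tn g$. Both maps are multiplicative, the second with the order reversed in its second leg, so the conditions hold on all of $I$.
\end{proof}

In \cite[Section 3.3]{G2} the base is taken to be the abelianisation of $A$. In general one has to pass to the smaller quotient $B$.

\begin{ex}\rm
Let $A=\K\langle u,v\rangle/(vu-quv)$ with $q\neq0,1$. Let $\Omega^1$ be free on $du,dv$, with
$$du\,u=u\,du,\quad dv\,v=v\,dv,\quad dv\,u=qu\,dv,\quad v\,du=q\,du\,v.$$
Let $\Omega^2$ be free on $du\wedge dv=-q^{-1}dv\wedge du$, with $du\wedge du=dv\wedge dv=0$. These are sums of invertible bimodules and each component of $\wedge$ is zero or bijective, so the calculus is pivotal. Now $uv\in J$, and $d(uv)=q^{-1}v\,du+u\,dv$ gives $u\in J$. Applying $d$ again gives $1\in J$. So $\DXi=0$, whereas the abelianisation of $A$ is $\K[u,v]/(uv)$.
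\end{ex}

\section{Connections on symmetric bimodules}\label{SSym}
In this section and in Section \ref{SRep}, $\Omega$ is a calculus over a commutative algebra $B$ and $M$ is a $B$-module. We assume that \emph{either $\Omega$ is finite or $M$ is projective}.

\subsection{Parallel transport}
Let $\ct{N}$ be the ideal of $B\tn_\K B$ consisting of the elements $\sum a\tn b$ with $\sum ab=0$ and $\sum a\,db=0$. Put
$$P=(B\tn_\K B)/\ct{N},$$
and write $b_0$ and $b_1$ for the classes of $b\tn1$ and $1\tn b$. Then $\Omega^1$ is the kernel of the multiplication $\mu:P\to B$, with $db=b_1-b_0$, and $P=B\oplus\Omega^1$ as a module on either side. As $M$ is symmetric, the left and right actions of $b$ on $M\tn P$ and on $P\tn M$ are multiplication by $b_0$ and $b_1$. So bimodule maps between these are the same as $P$-linear maps.

A \emph{transport} on $M$ is a $P$-linear bijection $\tau:M\tn P\to P\tn M$ with $(\mu\tn\id)\tau=\id\tn\mu$.

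\begin{lemma}[{cf.\ \cite[II.4]{An}}]\label{LTransport}
The formula $\nabla m=1\tn m-\tau(m\tn1)$ gives a bijection between transports and invertible bimodule connections on $M$, and $\sigma$ is the restriction of $\tau$. The tensor product of connections corresponds to $\tau_M\tn_P\tau_N$. In particular, the flip $M\tn N\to N\tn M$ is a morphism of connections.
\end{lemma}
\begin{proof}
Put $\rho(m)=1\tn m-\nabla m$. Since $1\tn bm=b_0\tn m+db\tn m$, the left Leibniz rule says that $\rho(bm)=b_0\rho(m)$. Equivalently, $\rho$ extends to a $P$-linear map $\tau(m\tn p)=p\rho(m)$. The condition involving $\mu$ says that $\nabla$ takes values in $\Omega^1\tn M$. Moreover
$$\tau(m\tn db)=\rho(m)b-\rho(mb)=\nabla(mb)-(\nabla m)b,$$
so $\tau$ restricts to $\sigma$. It induces the identity on the quotient $M$, so it is bijective if and only if $\sigma$ is. Lastly, $\tau_M\tn_P\tau_N=(\tau_M\tn\id)(\id\tn\tau_N)$ sends $m\tn n\tn1$ to $1\tn m\tn n-\nabla m\tn n-(\sigma\tn\id)(m\tn\nabla n)$.
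\end{proof}

\begin{prop}\label{PAdapt}
For any pivotal structure on $\Omega$, every object of $\Fl(\Omega)$ is adaptable.
\end{prop}
\begin{proof}
For $\sum a\tn b\in\ct{N}$ and $\xi\in\XA^1$, commutativity of $B$ gives $\sum\evl(b\xi a\tn\omega)=\sum\evl(\xi\tn a\omega b)=0$ for all $\omega$. Hence $\XA^1$ is a $P$-module through $a_0b_1\cdot\xi=b\xi a$, and
$$\XA^1\tn_P(M\tn P)=\XA^1\tn M,\qquad\XA^1\tn_P(P\tn M)=M\tn\XA^1.$$
Write $\tau(m\tn1)=\sum a^i_0\tn m^i$ and $\tau^{-1}(1\tn m)=\sum n^j\tn c^j_1$. Then $\sigma(m\tn\omega)=\sum a^i\omega\tn m^i$ and $\sigma^{-1}(\omega\tn m)=\sum n^j\tn\omega c^j$. With $\cvl(1)=\sum\omega_k\tn\xi_k$ and $\cvr(1)=\sum\xi'_k\tn\omega'_k$, the symmetry of $M$ gives
\begin{align*}
\sigma_1^\sharp(\xi\tn m)&=\sum\evl(\xi\tn a^i\omega_k)m^i\tn\xi_k=\sum m^i\tn\xi a^i,\\
\sigma_1^\flat(m\tn\xi)&=\sum\xi'_k\tn n^j\,\evr(\omega'_kc^j\tn\xi)=\sum c^j\xi\tn n^j.
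\end{align*}
Thus $\sigma_1^\sharp=\id\tn_P\tau$ and $\sigma_1^\flat=\id\tn_P\tau^{-1}$, which are mutually inverse.

The map $\wedge$ splits on either side, and hence so does its common transpose $\iota$. Therefore $\iota\tn\id_M$ and $\id_M\tn\iota$ are injective. Transposing the equation which defines $\sigma_2$ gives
$$(\id\tn\iota)\sigma_2^\sharp=(\sigma_1^\sharp\tn\id)(\id\tn\sigma_1^\sharp)(\iota\tn\id),\qquad(\iota\tn\id)\sigma_2^\flat=(\id\tn\sigma_1^\flat)(\sigma_1^\flat\tn\id)(\id\tn\iota).$$
So $\sigma_2^\sharp$ and $\sigma_2^\flat$ are restrictions of mutually inverse maps.
\end{proof}

\subsection{Flatness and extendibility}
We now merge flatness and extendibility into a single condition. Consider the commutative algebra
$$T=P\tn P=(B\tn_\K B\tn_\K B)/(\ct{N}\tn_\K B+B\tn_\K\ct{N}),$$
and write $b_0,b_1,b_2$ for the three images of $b\in B$. The outer two define its bimodule structure. The maps $\mu_0=\mu\tn\id$ and $\mu_1=\id\tn\mu$ from $T$ to $P$ are morphisms of algebras and of bimodules, and $\ker\mu_0\cap\ker\mu_1=\Omega^1\tn\Omega^1$. Let $B_0B_2$ be the subalgebra spanned by the elements $a_0b_2$, and define the sub-bimodule
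\begin{equation}\label{EqR}
R=B_0B_2+\ker(\wedge)\subseteq T.
\end{equation}

\begin{lemma}\label{LR}
The formula $\kappa(a_0b_1c_2)=da\wedge(db)c$ defines a right $B$-linear map $T\to\Omega^2$, and the sequences
\begin{equation}\label{EqSeq}
0\to R\to T\xrightarrow{(\mu_1-\mu_0,\ \kappa)}\Omega^1\oplus\Omega^2\to0,\qquad 0\to\ker(\wedge)\to R\xrightarrow{\mu_0}P\to0
\end{equation}
are exact. If $\Omega$ is finite, then $T/R$ and $R$ are fgp on both sides.
\end{lemma}
\begin{proof}
For $\sum a\tn b\in\ct{N}$ we have $\sum da\wedge db=0$ and $\sum(da)b=0$, so $\kappa$ is well defined. It vanishes on $B_0B_2$. Expanding $da\tn(db)c=(a_1-a_0)(b_2-b_1)c_2$ shows that it restricts to $\wedge$ on $\Omega^1\tn\Omega^1$. Also $(\mu_1-\mu_0)(a_0b_1c_2)=a(db)c$. Hence $(\mu_1-\mu_0,\kappa)$ is onto and kills $R$. Let $t$ lie in its kernel. As $\mu_0(B_0B_2)=P$, we may subtract an element of $B_0B_2$ and assume $\mu_0t=\mu_1t=0$. Then $t\in\Omega^1\tn\Omega^1$, and $\kappa t=0$ means $t\in\ker(\wedge)$. This proves that both sequences are exact. It also shows that the bimodule $T/R$ is an extension of $\Omega^1$ by $\Omega^2$, which gives the last claim.
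\end{proof}

By our standing assumption, the inclusions $\ker(\wedge)\subseteq R\subseteq T$ remain injective after tensoring with $M$ on either side. For a transport $\tau$ we put
$$\tau_2=(\id\tn\tau)(\tau\tn\id):M\tn T\to T\tn M.$$
This is a $T$-linear bijection, and $(\mu_i\tn\id)\tau_2=\tau(\id\tn\mu_i)$ for $i=0,1$.

\begin{prop}\label{PFlat}
The connection of a transport $\tau$ is flat and extendible if and only if
\begin{equation}\label{EqKey}
\tau_2(M\tn R)=R\tn M.
\end{equation}
\end{prop}
\begin{proof}
Write $\tau(m\tn1)=\sum a^i_0\tn m^i$ and $\tau(m^i\tn1)=\sum b^{ij}_0\tn m^{ij}$. Then $m=\sum a^im^i$, so $\nabla m=\sum da^i\tn m^i$, and likewise for $m^i$. Since $\tau_2(m\tn1)=\sum a^i_0b^{ij}_1\tn m^{ij}$, we obtain
$$(d\tn\id-\id\wedge\nabla)\nabla m=-\sum da^i\wedge db^{ij}\tn m^{ij}=-(\kappa\tn\id)\tau_2(m\tn1).$$
The element $\tau_2(m\tn1)$ is always killed by $(\mu_1-\mu_0)\tn\id$. By the first sequence in \eqref{EqSeq}, flatness is therefore equivalent to $\tau_2(M\tn1)\subseteq R\tn M$. On $M\tn\Omega^1\tn\Omega^1$ the map $\tau_2$ is $(\id\tn\sigma)(\sigma\tn\id)$, so extendibility is equivalent to $\tau_2(M\tn\ker\wedge)=(\ker\wedge)\tn M$.

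If both hold, then $\tau_2(M\tn R)\subseteq R\tn M$ by \eqref{EqR}. Under $\mu_0$ this restriction covers the bijection $\tau$, and it is bijective on the kernels. So it is bijective, by the second sequence in \eqref{EqSeq}. Conversely, \eqref{EqKey} gives flatness because $1\in R$, and the same sequence shows that $\tau_2$ is bijective on the kernels.
\end{proof}

\section{The fundamental groupoid of a calculus}\label{SFund}
\subsection{The groupoid and its representations}\label{SRep}
Equation \eqref{EqKey} says that transport along paths of length two multiplies $R$ into itself. This leads us to the subalgebra
$$S=\{t\in T\mid tR\subseteq R\},\qquad B_0B_2\subseteq S\subseteq R.$$
Let $C$ be a test algebra. We regard an algebra map $e:P\to C$ as an \emph{edge} from $b\mapsto e(b_0)$ to $b\mapsto e(b_1)$. We regard an algebra map $\ell:S\to C$ as an arrow $[\ell]$ from $b\mapsto\ell(b_0)$ to $b\mapsto\ell(b_2)$. The maps $\mu_0$ and $\mu_1$ agree on $S$, and an edge $e$ gives the arrow $[e]:=[e\mu_0|_S]$ with the same ends. Two consecutive edges $e:x\to y$ and $e':y\to z$ are the same as an algebra map $T\to C$, whose restriction to $S$ we denote by $e*e'$.

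\begin{defi}
The \emph{fundamental groupoid} $\Pi_\Omega$ is the groupoid over $B$ for which $\Pi_\Omega(C)$ is generated by the arrows $[\ell]$, subject to $[e*e']=[e'][e]$ for all consecutive edges.
\end{defi}

\begin{defi}
The module $M$ is \emph{admissible} if $S\tn M\to T\tn M$ is injective with image $\{\zeta\mid R\zeta\subseteq R\tn M\}$, and the mirror statement holds for $M\tn S\to M\tn T$. A finite calculus is \emph{uniform} if all modules are admissible.
\end{defi}

For a finite calculus over a noncommutative algebra, the fundamental groupoid and uniformity are defined to be those of $\Omega_B$.

\begin{lemma}\label{LUniform}
Projective modules are admissible. If $\Omega$ is finite, then:
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item every flat $B$-module is admissible;
\item if $\Omega$ is uniform, $S$ is fgp on both sides;
\item $\Omega$ is uniform if $B$ is a finite product of fields, or if $R$ is a subalgebra of $T$. The latter holds for maximal prolongations, where $S=R=B_0B_2$, and whenever $\Omega^1$ is symmetric.
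\end{enumerate}
\end{lemma}
\begin{proof}
The module $B$ is admissible, and admissibility passes to direct sums and summands. Now let $\Omega$ be finite, and let $r_1,\dots,r_n$ generate the bimodule $R$. The bimodule map
$$\chi:T\to(T/R)^n,\qquad t\mapsto(tr_1,\dots,tr_n),$$
has kernel $S$, and $\ker(\chi\tn\id_M)=\{\zeta\mid R\zeta\subseteq R\tn M\}$. The same holds on the other side. This proves (a).

If $\Omega$ is uniform, then $T/S\to(T/R)^n$ stays injective after tensoring with any module. So $\mathrm{coker}\,\chi$ is flat and finitely presented, hence projective, on each side. Then $T/S$ and $S$ are fgp, which is (b).

Over a finite product of fields every module is projective. If $R$ is a subalgebra, then $S=R$, and every module is admissible because $1\in R$. For $\sum a\tn b\in\ct{N}$ we have $\sum da\tn db=-\sum a_0b_2$ in $T$, so $R=B_0B_2$ for a maximal prolongation. If $\Omega^1$ is symmetric, it has square zero in $P$. Then $\ker(\wedge)$ has square zero in $T$, and $R$ is a subalgebra.
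\end{proof}

\begin{prop}\label{PHol}
There is a monoidal functor from representations of $\Pi_\Omega$ to $\Fl(\Omega)$ which preserves the underlying module. It restricts to an isomorphism between the full subcategories of admissible modules.
\end{prop}
\begin{proof}
By the Yoneda lemma, a natural action of the generators is determined by that of the universal generator $\id_S$. This is an $S$-linear bijection $\phi:M\tn S\to S\tn M$. The universal edge then acts by $\tau=\phi\tn_SP$. The relations need only be checked for the universal pair of consecutive edges, where they read
\begin{equation}\label{EqCocycle}
\phi\tn_ST=(\id\tn\tau)(\tau\tn\id).
\end{equation}
Changing base along the multiplication $T\to B$ shows that $\tau\tn_PB$ is an idempotent automorphism of $M$. So it is the identity, and $\tau$ is a transport. Since $R$ is an $S$-submodule of $T$, the map $\tau_2=\phi\tn_ST$ sends $M\tn R$ into $R\tn M$, and its inverse does the reverse. By Proposition \ref{PFlat} and Lemma \ref{LTransport} we obtain the required monoidal functor.

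Conversely, let $M$ be admissible and let $\tau$ satisfy \eqref{EqKey}. Then $R\,\tau_2(m\tn1)=\tau_2(m\tn R)\subseteq R\tn M$, so $\tau_2$ sends $M\tn S$ into $S\tn M$. The same argument applies to $\tau_2^{-1}$. Hence $\tau_2$ restricts to an $S$-linear bijection $\phi$ with $\phi\tn_ST=\tau_2$. Changing base along $\mu_0$ gives $\phi\tn_SP=\tau$, so \eqref{EqCocycle} holds. Any $\phi$ which induces $\tau$ is this restriction of $\tau_2$, by \eqref{EqCocycle}. For the same reason, a map between admissible modules commutes with $\phi$ if it commutes with $\tau$.
\end{proof}

\subsection{The isotropy quotient as a groupoid algebra}
\begin{thm}\label{TMain}
Let $\Omega$ be a surjective pivotal calculus over an arbitrary algebra $A$, and let $B=A/J$ be as in Section \ref{SBase}.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item $\DXi$ is a cocommutative Hopf algebroid over $B$ with module category $\Fl(\Omega)$. It does not depend on the pivotal structure.
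\item The monoidal category of $\DXi$-modules which are flat over $B$ is isomorphic to that of representations of $\Pi_\Omega$ which are flat over $B$.
\item If $\Omega$ is uniform, the same holds for all modules, and $\DXi\cong\K\Pi_\Omega$ as Hopf algebroids.
\end{enumerate}
\end{thm}
\begin{proof}
Put $H=\DXi$, a Hopf algebroid over $B$ by Proposition \ref{PBase}. By Theorem \ref{TGh}, Lemma \ref{LReduce} and Proposition \ref{PAdapt}, its monoidal category of modules is $\Fl(\Omega)=\Fl(\Omega_B)$. This does not involve the pivotal structure, so neither does $H$. The flip of $H\tn H$ is $H$-linear by Lemma \ref{LTransport}, so it fixes $\Delta(h)=h\cdot(1\tn1)$. This proves (a). Part (b) and the first claim of (c) follow from Lemma \ref{LUniform} and Proposition \ref{PHol}.

Let $\Omega$ be uniform, so that $H$-modules and representations coincide. For $\gamma:x\to y$ we define $\delta_\gamma=\gamma(1\tn1)\in H_y$, using the left regular module. For an element $m$ of any module, $h\mapsto hm$ is a morphism of representations. Hence
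\begin{equation}\label{EqDelta}
\gamma(1\tn m)=\delta_\gamma m.
\end{equation}
Applying \eqref{EqDelta} to the modules $H$, $H\tn H$ and $B$ gives all the identities of (G2).

For (G1), fix a $B$-module $N$. We will make $F=\Fun(\Pi_\Omega,N)$ into a representation by right translation, as in the usual construction of coinduced modules. Let $B$ act on $F$ by $(bf)(\gamma)=x(b)f(\gamma)$, where $\gamma:x\to y$. Each such $\gamma\in\Pi_\Omega(C)$ gives a $C$-linear map
$$\nu_\gamma:F_x\to N_y,\qquad c\tn f\mapsto cf(\gamma).$$
We need the following base change property.
\begin{itemize}
\item[$(*)$] Let $w:B\to U$ be a test algebra which is fgp over $B$. Then $f\mapsto\big((\gamma,\ell)\mapsto\nu_\gamma(\ell_*f)\big)$ identifies $F_w$ with the set of natural functions which assign an element of $N_y$ to each pair consisting of $\ell:U\to C$ and $\gamma:\ell w\to y$.
\end{itemize}
Indeed, an arrow $\gamma:x\to y$ over $C$ acquires a universal $\ell$ over $U\tn_{B,x}C$. So a natural function on pairs is the same as a natural family of elements of the modules $U\tn_{B,x}N_y$, indexed by the arrows $\gamma$. Now $F$ is the limit of the modules $N_y$ over all $\gamma$, with $B$ acting through $x$. As $U$ is fgp, $U\tn_B-$ commutes with limits, which proves $(*)$.

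By Lemma \ref{LUniform}(b), property $(*)$ applies to $S$ with either of its two $B$-algebra structures. The formula
$$(\phi f)(\gamma,\ell)=f(\gamma[\ell],\ell)$$
therefore defines an $S$-linear bijection $\phi:F\tn S\to S\tn F$. So the generators act on $F$, and $\nu_\gamma\circ[\ell]=\nu_{\gamma[\ell]}$. Consider the universal relation $[e*e']=[e'][e]$, over $T$. After any change of base, the actions of its two sides have the same composite with every $\nu_\gamma$. They are therefore equal, by $(*)$ for $U=T$. Thus $F$ is a representation, hence an $H$-module, and
\begin{equation}\label{EqNu}
\nu_\beta\circ\gamma=\nu_{\beta\gamma}\quad\text{for all composable }\beta,\gamma.
\end{equation}

Let $\nu:F\to N$ be evaluation at the identity arrow of the object $\id_B$. Its base change along an object $y$ is $\nu_{1_y}$. Given $f\in F$, define the $B$-linear map $u(h)=\nu(hf)$. By \eqref{EqDelta} and \eqref{EqNu},
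$$u(\delta_\gamma)=\nu_{1_y}(\gamma(1\tn f))=f(\gamma).$$
So the map in (G1) is surjective.

For injectivity, take $u\in\Hom_B(H,N)$ and define $\theta:H\to F$ by $\theta(h)(\gamma)=u(\delta_\gamma h)$. This map is $B$-linear by (G2), and $\nu_\gamma\circ\theta=u\circ\gamma$ by \eqref{EqDelta}. Hence
$$\nu_\gamma\circ\theta\circ[\ell]=u\circ\gamma[\ell]=\nu_{\gamma[\ell]}\circ\theta=\nu_\gamma\circ[\ell]\circ\theta.$$
By $(*)$ for $U=S$, the map $\theta$ commutes with the universal generator, so it is $H$-linear. If $u\circ\delta=0$, then $\theta(1)=0$. Thus $\theta=0$ and $u=\nu\circ\theta=0$.
\end{proof}

Uniformity cannot be removed from part (c), even if $\Pi_\Omega$ is replaced by another groupoid.

\begin{ex}\label{ExSharp}\rm
Let $k=\K[\lambda]/(\lambda^2)$, and let $D$ be the digraph with edges $a\to b_i\to c$ for $i=1,2,3$. Let $B$ be the algebra of $k$-valued functions on its vertices, with the $k$-linear extension of the digraph calculus recalled in Section \ref{SFinite}. Then $\Omega^1\tn\Omega^1=k^3$. Define $\Omega^2=k$ by
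$$\wedge(t_1,t_2,t_3)=(\lambda-1)t_1+t_2-\lambda t_3.$$
The kernel has basis $(1,1,1)$, $(0,\lambda,1)$, so this is a quotient of the maximal prolongation. Taking $k$-linear duals gives a pivotal structure.

A transport assigns a $k$-linear bijection to each edge. Let $h_i$ be the composite along $a\to b_i\to c$. The inclusion $\tau_2(M\tn R)\subseteq R\tn M$ reads $(\lambda-1)h_1+h_2-\lambda h_3=0=\lambda(h_2-h_3)$. This is equivalent to $h_1=h_2$ and $\lambda h_1=\lambda h_3$, and these equations then hold for the inverses too. Let $\ct{G}$ be the free groupoid on $D$ modulo $h_1=h_2$; it is connected, with vertex group $\mathbb{Z}$. By Theorem \ref{TMain}(a) and Proposition \ref{PFlat},
$$H=\DXi=k\ct{G}\big/\big\langle\lambda(g-g')\mid g,g'\text{ parallel arrows}\big\rangle.$$
As a coalgebra, $H$ is the direct sum of the spans $H_{pq}$ of the arrows from $p$ to $q$. Each $H_{pq}$ is the direct sum of a copy of $k$ and the kernel of its counit, which is nonzero and killed by $\lambda$. So $H$ is not projective over $B$.

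Suppose that $(H,\delta)$ is the algebra of some groupoid over $B$. Modulo $\lambda$, the coalgebras $H$ and $k\ct{G}$ agree. So the grouplike element $\delta_\gamma\in H_y$ reduces to a finite sum $\sum\bar e_g\,g$, with orthogonal idempotents $\bar e_g\in C/\lambda C$ of sum $1$. These lift uniquely to idempotents $e_g\in C$, and $\tilde\delta_\gamma=\sum e_g\,g$ is a natural function with values in $k\ct{G}$. An element of $H_y$ is determined by its reduction and the counits of its components. For a grouplike element these counits are idempotents, and so are determined by the reduction. Hence $\tilde\delta$ lifts $\delta$. By (G1), the projection $k\ct{G}\to H$ has a $B$-linear section. This is impossible, because $k\ct{G}$ is projective and $H$ is not.
\end{ex}

\section{Calculi for digraphs}\label{SGraph}
\subsection{Finite digraphs with arbitrary 2-forms}\label{SFinite}
Let $D=(V,E)$ be a finite digraph without loops or repeated edges, and let $\bar E\subseteq V\times V$ be the union of $E$ and the diagonal. The digraph calculus on $B=\K^V$ is given by $P=\K^{\bar E}$, so that $\Omega^1=\K^E$ and $df(a,b)=f(b)-f(a)$. We allow any $\Omega^2$ extending it. Linear duality provides a pivotal structure, and the calculus is uniform by Lemma \ref{LUniform}.

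Put $W(a,c)=\{b\mid(a,b),(b,c)\in\bar E\}$. Then $T=\prod_{a,c}\K^{W(a,c)}$. The component $R_{ac}$ of $R$ is spanned by the constant function and the corresponding component of $\ker(\wedge)$. We define the \emph{blocks} of $W(a,c)$ to be the parts of the finest partition along which $R_{ac}$ splits as a direct sum. In other words, they are the connected components of the matroid represented by $R_{ac}$.

\begin{corollary}\label{CDigraph}
For every $\Omega^2$, the Hopf algebroid $\DXi$ is the ordinary groupoid algebra of the free groupoid on $D$ modulo the relations
$$(b\to c)(a\to b)=(b'\to c)(a\to b')\qquad\text{for $b,b'$ in the same block of }W(a,c),$$
where $(p\to p)$ stands for the identity at $p$.
\end{corollary}
\begin{proof}
A subalgebra of $\K^{W(a,c)}$ consists of the functions which are constant on the parts of a partition. The indicator of a subset preserves $R_{ac}$ exactly when $R_{ac}$ splits along that subset and its complement. So $S$ consists of the functions which are constant on blocks. A transport is a family of linear bijections $M_a\to M_b$ indexed by the edges. By Proposition \ref{PHol}, it defines an object of $\Fl(\Omega)$ exactly when its two-step composites are constant on blocks. Tensor products are taken vertex by vertex. By Theorem \ref{TMain}(a), the two Hopf algebroids have the same monoidal category of modules, with the same forgetful functor.
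\end{proof}

\begin{ex}\rm
For $\Omega^2_{\mathrm{top}}$, the kernel of $\wedge$ is spanned by the sums of all paths $a\to b\to c$, one for each pair $(a,c)\notin E$, including $a=c$. If $a\neq c$, then $W(a,c)$ is a single block, while $W(a,a)$ splits into $\{a\}$ and its complement. The resulting relations are the triangles and squares which define $\Pi_D$, so we recover \cite[Corollary 5.8]{G2}.

For the maximal prolongation, every $W(a,c)$ is a single block. Any two paths of length at most two with the same ends are then identified. This gives the fundamental groupoid of \cite{GJM}, see \cite[Section 2]{DIMZ}. It has the additional relations $(b\to a)(a\to b)=\id_a$. For the digraph $a\rightleftarrows b$, its vertex groups are trivial, while those of $\Pi_D$ are infinite cyclic.
\end{ex}

\begin{ex}\rm
Let $G$ be a finite group and $\ct{C}\subseteq G\setminus\{1\}$ a union of conjugacy classes. Take the Cayley digraph, with edges $a\to ag$ for $g\in\ct{C}$. For Woronowicz's 2-forms \cite{Wo}, $\ker(\wedge)$ consists of the functions on paths $a\to ag\to agh$ which are invariant under $(g,h)\mapsto(ghg^{-1},g)$. The blocks are the orbits of this map, together with blocks of degenerate paths, which impose no relation. Hence $\DXi$ is the algebra of the action groupoid of
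$$\Gamma=\langle\,[g],\ g\in\ct{C}\mid[g][h]=[ghg^{-1}][g]\,\rangle$$
on $G$. Its vertex groups are isomorphic to $\ker(\Gamma\to G)$.
\end{ex}

\subsection{Algebraic digraphs and local systems}
Let $\K=\CC$, let $X=\Spec B$ be a smooth affine variety, possibly disconnected, and let $Y\subseteq X\times X$ be any reduced closed subscheme. Write $I_Y$ and $I_\Delta$ for the ideals of $Y$ and of the diagonal. We define $\Omega_{X,Y}$ as the maximal prolongation of the first order calculus with $\ct{N}=I_\Delta^2\cap I_Y$. Thus $df$ records the usual differential of $f$ together with the function $f(y)-f(x)$ on $Y$. Put
$$X_1=\Spec P=\Delta^{(1)}\cup Y,\qquad Z=\Spec T=X_1\times_XX_1,\qquad L=\Spec S,$$
where $\Delta^{(1)}$ is the first infinitesimal neighbourhood of the diagonal. As in the proof of Lemma \ref{LUniform}, $S=B_0B_2$. So $L$ is the scheme-theoretic image of $\pi:Z\to X\times X$, $(x,y,z)\mapsto(x,z)$.

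Let $|X,Y|$ be the geometric realisation of the semisimplicial space with $X(\CC)$, $L(\CC)$ and $Z(\CC)$ in degrees $0$, $1$ and $2$, each with its classical topology. By van Kampen's theorem, a local system on $|X,Y|$ is a local system $\ct{V}$ on $X(\CC)$ with an isomorphism $\psi:\mathrm{pr}_1^{-1}\ct{V}\to\mathrm{pr}_2^{-1}\ct{V}$ over $L(\CC)$, such that $\psi(x,z)=\psi(y,z)\psi(x,y)$ on $Z(\CC)$.

The de Rham calculus is a quotient of $\Omega_{X,Y}$. So a vector bundle in $\Fl(\Omega_{X,Y})$ has an underlying integrable connection, and we call it \emph{regular} if that connection has regular singularities. We use Deligne's theorem \cite[Chapter II]{De} in the following form. On a smooth complex variety, taking horizontal analytic sections is a monoidal equivalence from regular integrable connections to finite-dimensional local systems, and regularity is preserved by pull-backs, duals and tensor products. In particular, global horizontal analytic sections of a regular connection are algebraic.

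The schemes $L$ and $Z$ may be singular and non-reduced, so we need a lemma. Let $\ct{E}$ be a vector bundle with an integrable connection on a smooth affine variety $U$, and let $Q\subseteq U$ be a closed subscheme. We call an analytic section of $\ct{E}|_Q$ \emph{locally constant} if near each point it is the restriction of a horizontal section of $\ct{E}^{\an}$. Such sections correspond to sections of the local system over $Q(\CC)$, and are determined by their values at points.

\begin{lemma}\label{LConst}
(a) If $Q$ is reduced, a section of $\ct{E}|_Q$ which is horizontal on a dense open subset of the smooth locus is locally constant. (b) If $\ct{E}$ is regular, every locally constant section of $\ct{E}|_Q$ is algebraic.
\end{lemma}
\begin{proof}
(a) The coordinates of the section in a horizontal frame are constant on each local analytic branch of $Q$, and $Q^{\an}$ is reduced.

(b) Let $v$ be locally constant, and let $Q=\bigcup Q_i$ be a primary decomposition. Choose non-zero-divisors $f_i$ on $Q_i$ such that $Q_i'=Q_i\cap\{f_i\neq0\}$ has smooth reduction $Q_i''$. By Deligne's theorem, $v$ is algebraic on $Q_i''$. As $Q_i''$ is smooth and $Q_i'$ is affine, there is a retraction $r:Q_i'\to Q_i''$. As maps to $U$, the retraction and the inclusion agree modulo a nilpotent ideal. The Taylor expansion of the connection \cite[Chapter 2]{BO} therefore gives an algebraic isomorphism $r^*\ct{E}\cong\ct{E}|_{Q_i'}$ which matches the two pull-backs of every local horizontal section. Hence $v$ is algebraic on $Q_i'$.

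For large $n$ we thus have $f_i^nv=w_i$ on $Q_i'$, with $w_i$ algebraic on $Q_i$. The difference is locally killed by a power of $f_i$, which is still a non-zero-divisor on $Q_i^{\an}$. So the equality holds on $Q_i^{\an}$. Consider the injection of coherent sheaves $\alpha:\ct{E}|_Q\to\bigoplus\ct{E}|_{Q_i}$, $e\mapsto(f_i^ne)_i$. Analytification is exact and injective on sections, and $(w_i)_i=\alpha^{\an}(v)$. So $(w_i)_i$ vanishes in $\mathrm{coker}\,\alpha$. It follows that $(w_i)_i=\alpha(e)$ for an algebraic section $e$, and $v=e$.
\end{proof}

\begin{thm}\label{TTop}
The regular vector bundles in $\Fl(\Omega_{X,Y})$ form a category which is monoidally equivalent to that of finite-dimensional complex local systems on $|X,Y|$.
\end{thm}
\begin{proof}
Fix a regular integrable connection $(M,\nabla_0)$ on $X$, with local system $\ct{V}$. The bundle $\ct{E}=\ct{H}om(\mathrm{pr}_1^*M,\mathrm{pr}_2^*M)$ on $X\times X$ has a regular connection. Since $M$ is projective, Proposition \ref{PHol} applies. So the lifts of $\nabla_0$ to $\Fl(\Omega_{X,Y})$ are the invertible algebraic sections $\phi$ of $\ct{E}|_L$ which restrict to the transport of $\nabla_0$ on $\Delta^{(1)}$ and satisfy
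\begin{equation}\label{EqTri}
\phi(x,z)=\phi(y,z)\phi(x,y)\quad\text{on the scheme }Z.
\end{equation}
By the formula in Lemma \ref{LTransport}, the transport of $\nabla_0$ is the locally constant section over $\Delta^{(1)}$ with value $\id$.

Let $(\ct{V},\psi)$ be a local system on $|X,Y|$, so that in particular $\psi(x,x)=\id$. By Lemma \ref{LConst}(b), $\psi$ defines an algebraic section $\phi$, which is invertible because it is so at each point. The two conditions on $\phi$ are equalities between locally constant sections, and they hold at points. So $\phi$ is a lift.

Conversely, we show that every lift $\phi$ is locally constant. Let $(x,y)\in Y(\CC)$, and let $(x',y')$ be a $\CC[\eta]/(\eta^2)$-point of $Y$ above it. Then $(x,x')$ and $(y,y')$ lie in $\Delta^{(1)}$. Applying \eqref{EqTri} to $(x,x',y')$ and to $(x,y,y')$ gives
$$\phi(x',y')\phi(x,x')=\phi(x,y')=\phi(y,y')\phi(x,y).$$
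This says that the covariant derivative of $\phi|_Y$ vanishes along every tangent vector. By Lemma \ref{LConst}(a), $\phi|_Y$ is locally constant. At a point of $Y$ on the diagonal, $\phi|_Y$ and $\phi|_{\Delta^{(1)}}$ have the same value, so they come from the same horizontal germ. As $X_1$ is the scheme-theoretic union of $Y$ and $\Delta^{(1)}$, the section $\phi|_{X_1}$ is locally constant. By \eqref{EqTri}, so is $\pi^*\phi$ on $Z$.

The image of $\pi$ is dense in $L$. By generic smoothness, every tangent vector at a general point of each component of $L_{\mathrm{red}}$ lifts to $Z$. So $\phi|_{L_{\mathrm{red}}}$ is locally constant, by Lemma \ref{LConst}(a). Let $\phi'$ be the locally constant section over $L$ with the same values, which is algebraic by Lemma \ref{LConst}(b). Then $\pi^*\phi=\pi^*\phi'$, since both are locally constant and agree at points. As $S\to T$ is injective and $\ct{E}$ is locally free, $\phi=\phi'$.

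Thus lifts of $\nabla_0$ correspond bijectively to the isomorphisms $\psi$, compatibly with tensor products. A horizontal map commutes with $\phi$ exactly when it commutes with $\psi$, as this is again an equality of locally constant sections. Deligne's theorem on $X$ completes the proof.
\end{proof}

No pivotal structure is needed for Theorem \ref{TTop}. When there is one, Theorem \ref{TMain}(a) identifies these connections with the regular $\DXi$-modules which are fgp over $B$.

\begin{ex}\rm
Let $p,q\geq1$ be coprime, let $X=\CC^\times\times\CC$, and let
$$Y=\big\{\big((w^p,u),(w^q,u+1)\big)\mid(w,u)\in X\big\}.$$
Then $Y\times_XY$ embeds in $X\times X$ as the closed set of pairs $((w^{p^2},u),(w^{q^2},u+2))$. The space $L(\CC)$ is the disjoint union of this set, $Y(\CC)$ and the diagonal. So $\psi$ may be chosen freely over $Y(\CC)$ and is then determined everywhere. Hence the regular flat connections for $\Omega_{X,Y}$ are equivalent to the finite-dimensional representations of the Baumslag--Solitar group $\langle g,t\mid tg^pt^{-1}=g^q\rangle$.
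\end{ex}

\begin{thebibliography}{99}\itemsep0em
\bibitem{An} Y.~Andr\'e. Diff\'erentielles non commutatives et th\'eorie de Galois diff\'erentielle ou aux diff\'erences. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 685--739.
\bibitem{BM} E.~J.~Beggs and S.~Majid. \emph{Quantum Riemannian Geometry}. Springer, 2020.
\bibitem{BO} P.~Berthelot and A.~Ogus. \emph{Notes on Crystalline Cohomology}. Princeton University Press, 1978.
\bibitem{Br} T.~Brzezi\'nski. Flat connections and (co)modules. arXiv:math/0608170.
\bibitem{De} P.~Deligne. \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}. Lecture Notes in Mathematics 163, Springer, 1970.
\bibitem{DIMZ} S.~Di, S.~O.~Ivanov, L.~Mukoseev and M.~Zhang. On the path homology of Cayley digraphs and covering digraphs. arXiv:2305.15683.
\bibitem{G1} A.~Ghobadi. Hopf algebroids, bimodule connections and noncommutative geometry. arXiv:2001.08673.
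\bibitem{G2} A.~Ghobadi. Isotropy quotients of Hopf algebroids and the fundamental groupoid of digraphs. \emph{J. Algebra} 610 (2022), 591--631. arXiv:2108.07525.
\bibitem{GJM} A.~Grigor'yan, R.~Jimenez and Y.~Muranov. Fundamental groupoids of digraphs and graphs. \emph{Czechoslovak Math. J.} 68 (2018), 35--65.
\bibitem{Ko} A.~Kock. Integration of 1-forms and connections. arXiv:1902.11003.
\bibitem{VZ} J.-W.~Van Looy and F.~Zanchetta. Finite semisimplicial sets, differential graded algebras, and cellular sheaves. arXiv:2608.26953.
\bibitem{Wo} S.~L.~Woronowicz. Differential calculus on compact matrix pseudogroups (quantum groups). \emph{Comm. Math. Phys.} 122 (1989), 125--170.
\end{thebibliography}
\end{document}
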